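\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\ip}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Structure and universality in exponential Riesz sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the solution of the Kadison--Singer problem, every subset $\bbS$ of the
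circle with positive measure admits a Riesz sequence of exponentials
$E(\Lambda)$ in which $\Lambda\subset\bbZ$ has bounded gaps. We prove that
$\Lambda$ cannot be chosen independently of $\bbS$, even at random. For every
random set $\Lambda$ of positive density there is a compact set $\bbS$, of
almost full measure, over which $E(\Lambda)$ almost surely fails to be a Riessequence. The proof goes through a theorem of Szemer\'edi type which holds for a
set of steps of density one. Along the way we show that, over a compact nowhere
dense set, a Riesz sequence never contains the return times of a distal system.
This rules out all polynomial Bohr sets and the Thue--Morse set.

In the opposite direction, we show that a countable family of sets, with
measures bounded below, admits a common Riesz sequence of zero entropy whose
density is arbitrarily close to Landau's bound.
\end{abstract}

\maketitle

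\section{Introduction}

\subsection{Preliminaries}

Let $\bbT=\bbR/\bbZ$, with Lebesgue measure $|\cdot|$, and write
$e_{n}(t)=e^{2\pi int}$. For $\Lambda\subset\bbZ$ and a measurable set
$\bbS\subset\bbT$ put $E(\Lambda)=\{e_{n}\}_{n\in\Lambda}$ and
\[
\gamma(\Lambda,\bbS)=\inf\Big\{\int_{\bbS}|f|^{2}\ \Big|\ f\in\operatorname{span}E(\Lambda),\ \norm{f}_{L^{2}(\bbT)}=1\Big\},
\]
with $\gamma(\emptyset,\bbS)=1$. If $\gamma(\Lambda,\bbS)>0$, then $E(\Lambda)$
is a \emph{Riesz sequence} in $L^{2}(\bbS)$, and we write
$\Lambda\in RS(\bbS)$. The upper Riesz inequality is automatic here.

For $\ell\in\bbN$ the \emph{dilate} of $\bbS$ is
\[
\bbS_{\ell}=\{t\in\bbT\mid\ell t\in\bbS\}.
\]
It has the same measure as $\bbS$. The number $\gamma(\Lambda,\bbS)$ is the
infimum of $\gamma(P,\bbS)$ over the finite sets $P\subset\Lambda$, and a change
of variables gives
\begin{equation}
\gamma(m+\ell P,\bbS_{\ell})=\gamma(P,\bbS),\qquad m\in\bbZ.\label{eq:dil}
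\end{equation}

We identify subsets of $\bbZ$ with points of $\{0,1\}^{\bbZ}$, and denote by
$X_{\Lambda}$ the closure of the set of translates of $\Lambda$. Every finite
subset of $\Lambda'\in X_{\Lambda}$ has a translate inside $\Lambda$, so
\begin{equation}
\gamma(\Lambda,\bbS)\leq\gamma(\Lambda',\bbS),\qquad\Lambda'\in X_{\Lambda}.\label{eq:orbit}
\end{equation}
The upper and lower Beurling densities of $\Lambda$ are denoted by
$D^{+}(\Lambda)$ and $D^{-}(\Lambda)$. We say that $\Lambda$ has \emph{zero
entropy} if it displays only $e^{o(N)}$ different patterns on intervals of
length $N$.

\subsection{Density}

The basic restriction on a Riesz sequence is the following.

\begin{thm*}[Landau, \cite{Lan}]
If $\Lambda\in RS(\bbS)$, then $D^{+}(\Lambda)\leq|\bbS|$.
\end{thm*}

Bourgain and Tzafriri \cite{BouTz} proved that every set of positive measure has
a Riesz sequence of positive asymptotic density. Whether the gaps can also be
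bounded was a well-known special case of the Kadison--Singer problem (see
\cite{Law1}), and was settled together with it.

\begin{thm*}[\cite{MSS}, \cite{Law1}]
If $|\bbS|>0$, then there is $\Lambda\in RS(\bbS)$ with $D^{-}(\Lambda)>0$.
\end{thm*}

For the size of the gaps see \cite{BowLon}, and for densities close to Landau's
bound see the recent paper \cite{BowVel}. In all these results $\Lambda$ is
selected by an argument that examines $\bbS$.

\subsection{Universal Riesz sequences}

For open sets there is no need to examine $\bbS$. Olevskii and Ulanovskii
\cite{OleUla} constructed a set of real frequencies, of any prescribed uniform
density, which is a Riesz sequence over every open set of larger measure. Matei
and Meyer \cite{MatMey} showed that simple quasicrystals have the same property.
Inside $\bbZ$ these correspond to the \emph{Bohr sets}
$\{n\mid n\alpha\in I\}$, where $\alpha$ is irrational and $I$ is an arc.

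No set of positive density serves all measurable sets \cite{OleUla}, and Lee
extended this to countably many candidates.

\begin{thm*}[\cite{Lee}]
Let $\Lambda_{1},\Lambda_{2},\ldots$ be separated sets of positive upper
Beurling density. For every $\eps>0$ there is a set $\bbS$ with $|\bbS|>1-\eps$
over which none of the systems $E(\Lambda_{j})$ is a Riesz sequence.
\end{thm*}

This leaves a natural possibility open. There might be one \emph{random} set of
frequencies which, for each given $\bbS$, is a Riesz sequence with positive
probability. Independent selection does not qualify, since it produces long
intervals. There are, however, many random models without this defect, for
instance $\{n\mid n^{2}\alpha\in I\}$ with a random $\alpha$.

\subsection{Riesz sequences and arithmetic structure}

The usual way to exclude a set $\Lambda$ is to find long arithmetic progressions
in it, as in the work of Miheev \cite{Mih} and of Bownik and Speegle
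\cite{BowSp}. A progression of length $N$ and step $\ell$ carries a polynomial
concentrated on the $\ell$-th dilate of an arc of length about $1/N$. Removing
such dilates from the circle leads to the next result.

\begin{thm*}[\cite{LonOle}]
There is a set $\bbS$ of positive measure such that $\Lambda\notin RS(\bbS)$
whenever $\Lambda$ contains, for arbitrarily large $N$, a progression of length
$N$ and step $O(N^{\alpha})$, with a fixed $\alpha<1$.
\end{thm*}

Londner \cite{Lon} showed that each exponent in $(0,1]$ is the critical one for
some set $\bbS$. These results give a precise picture of the role of
progressions. They do not reach general sets of positive density, because in
such a set only a small proportion of the steps need occur, and one cannot
afford to remove a dilate for every step.

A different obstruction was found by Lawton.

\begin{thm*}[\cite{Law1}]
If $\bbS$ is compact and nowhere dense, then no Bohr set belongs to $RS(\bbS)$.
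\end{thm*}

He then asked about sequences of a more complicated kind. Numerical experiments
in \cite{Law2} suggested that the Thue--Morse set might be a Riesz sequence over
certain Cantor sets of large measure.

\section{Results}

\subsection{Random Riesz sequences}

Our main result says that no method of choosing the frequencies, deterministic
or random, can ignore the set $\bbS$. By a random set of integers we mean any
Borel probability measure on $\{0,1\}^{\bbZ}$. No stationarity or independence
is assumed.

\begin{thm}\label{thm:main}
Let $\eps>0$.
\begin{enumerate}
\item There is a random compact set $\bbS\subset\bbT$, with $|\bbS|>1-\eps$,
such that for every fixed $\Lambda\subset\bbZ$ with $D^{+}(\Lambda)>0$ we have
$\Lambda\notin RS(\bbS)$ almost surely.
\item Let $\Lambda\subset\bbZ$ be a random set with $D^{+}(\Lambda)>0$ almost
surely. There is a fixed compact set $\bbS\subset\bbT$, with $|\bbS|>1-\eps$,
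such that $\Lambda\notin RS(\bbS)$ almost surely.
\end{enumerate}
\end{thm}

For integer frequencies, Lee's theorem is the case of an atomic measure in (2).
Both statements remain true for real frequencies (Corollary \ref{cor:real}), so
they also apply to random perturbations of lattices and quasicrystals.

\subsection{A set of steps of density one}

Theorem \ref{thm:main} is deduced from the following statement, which may be
viewed as a form of Szemer\'edi's theorem.

\begin{thm}\label{thm:density}
Let $\bbS\subset\bbT$ be compact and nowhere dense, and let $D^{+}(\Lambda)>0$.
Then for every $\eps>0$ the set
\[
\{\ell\in\bbN\mid\gamma(\Lambda,\bbS_{\ell})<\eps\}
\]
has asymptotic density $1$.
\end{thm}

The point is the density. Progressions alone cannot give it: the steps of
progressions of length $N$ in a Bohr set with a short arc have density $O(1/N)$.
The assumption on $\bbS$ is necessary. Indeed, if $\bbS$ contains an arc of
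length $1/q$ with $q$ prime, then $\gamma(q\bbZ,\bbS_{\ell})\geq1/q$ for all
$\ell$ not divisible by $q$.

\subsection{Distal sets}

The obstruction which replaces progressions is best described dynamically. A
\emph{system} $(X,\mu,T)$ is an invertible measure preserving map of a standard
probability space.

\begin{defn*}
An ergodic system is \emph{distal} if it is obtained from the one-point system
by a countable, possibly transfinite, sequence of compact extensions and inverse
limits.
\end{defn*}

See \cite{Fur,Zim} or \cite[Chapters 9 and 10]{Gla}. Rotations, unipotent affine
maps of tori, nilsystems, and inverse limits of these are distal, with respect
to any ergodic measure.

\begin{thm}\label{thm:distal}
Let $\bbS\subset\bbT$ be compact and nowhere dense, let $(X,\mu,T)$ be an
ergodic distal system, and let $\mu(A)>0$. Then for almost every $x$,
\[
\{n\in\bbZ\mid T^{n}x\in A\}\notin RS(\bbS).
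\]
\end{thm}

\begin{cor}\label{cor:distal}
Let $\bbS$ be compact and nowhere dense, and let $\Lambda\in RS(\bbS)$.
\begin{enumerate}
\item $\Lambda$ contains no nonempty set of the form
$\{n\mid Q(n)\in I \bmod 1\}$, where $Q$ is a real polynomial and $I$ is an open
arc.
\item $X_{\Lambda}$ carries no distal ergodic measure other than the point mass
at the empty set. In particular, $\Lambda$ is neither the Thue--Morse set nor
the Rudin--Shapiro set.
\end{enumerate}
\end{cor}

Lawton's theorem is the case of degree one in (1). Part (2) shows that the
construction suggested in \cite{Law2} fails for every Cantor set.

\subsection{Countable families and zero entropy}

Distal systems have zero entropy. In view of Theorems \ref{thm:main} and
\ref{thm:distal} one might therefore expect that Riesz sequences of positive
density must be both chaotic and specific to a single set. Our last result shows
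that neither is the case.

\begin{thm}\label{thm:positive}
Let $\bbS^{1},\bbS^{2},\ldots\subset\bbT$ be measurable, and let
$0<D<\inf_{k}|\bbS^{k}|$. There is a set $\Lambda\subset\bbZ$ of zero entropy,
with $D^{-}(\Lambda)>D$, such that $\Lambda\in RS(\bbS^{k})$ for every $k$.
\end{thm}

Thus a countable family of spectra has a universal Riesz sequence of nearly
critical density, whereas a random spectrum need not have one of any positive
density. As far as we know, the assertion about entropy is new even for a single
set. By \eqref{eq:orbit} we may pass to a minimal subset of $X_{\Lambda}$, and
so $\Lambda$ may be taken to be a minimal sequence in the sense of \cite{Law1}.
Applying Theorem \ref{thm:positive} to the family of all dilates of $\bbS$, we
also see that the inequality $\gamma<\eps$ in Theorem \ref{thm:density} cannot
be replaced by $\gamma=0$.

Our arguments give no rate in Theorem \ref{thm:density}. In Theorem
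\ref{thm:positive} the rate at which the entropy vanishes depends on the sets,
and we do not know whether it has to.

\section{Distal systems}

The proof of Theorem \ref{thm:distal} has three steps. First we reduce it to the
existence of a weighted Koopman operator whose spectral measures give no mass to
$\bbS$. Next we show that this property passes to compact extensions. Finally we
climb the distal tower. The use of Baire category in a group of cocycles is
classical, see \cite{JonPar}. For the spectral theory of weighted operators see
\cite{HelPar}.

Throughout this section $\bbS$ is a fixed compact nowhere dense set.

\subsection{Weighted operators}

For a unitary operator $V$ and a vector $f$, the spectral measure $\sigma_{f}$
on $\bbT$ is defined by $\ip{V^{k}f,f}=\int e_{-k}\,d\sigma_{f}$. Let $\Pi(V)$
be the spectral projection of $V$ corresponding to $\bbT\setminus\bbS$, so that
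\[
\norm{f-\Pi(V)f}^{2}=\sigma_{f}(\bbS).
\]
We say that $V$ \emph{avoids} $\bbS$ if $\Pi(V)$ is the identity. Since $\bbS$
is closed, for positive measures we have
\begin{equation}
\limsup_{N}\sigma_{N}(\bbS)\leq\sigma(\bbS)\quad\text{whenever}\quad\widehat{\sigma_{N}}(k)\to\widehat{\sigma}(k)\ \text{for all }k.\label{eq:usc}
\end{equation}

Given an ergodic system $(X,\mu,T)$, let $\mathcal{C}(X)$ be the group of
measurable functions of modulus one on $X$. It is complete and separable in the
$L^{1}$ metric. For $c\in\mathcal{C}(X)$ define
\[
U_{c}f=c\cdot(f\circ T),\qquad f\in L^{2}(X),
\]
and set
\[
\mathcal{G}(X)=\{c\in\mathcal{C}(X)\mid U_{c}\text{ avoids }\bbS\}.
\]
The map $c\mapsto U_{c}$ is strongly continuous. Hence, by \eqref{eq:usc},
$\sigma_{f}(\bbS)$ is an upper semicontinuous function of $c$ for each $f$.

\begin{lem}\label{lem:reduction}
If $\mathcal{G}(X)\neq\emptyset$, then the conclusion of Theorem
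\ref{thm:distal} holds for $X$.
\end{lem}

\begin{proof}
Write $\Lambda_{x}=\{n\mid T^{n}x\in A\}$. The function
$x\mapsto\gamma(\Lambda_{x},\bbS)$ is measurable and $T$-invariant, so it equals
a constant $\gamma_{0}$ almost everywhere. Take $c\in\mathcal{G}(X)$ and
$f=\mathbf{1}_{A}$, and put
\[
F_{x}(t)=\frac{1}{\sqrt{N}}\sum_{n=0}^{N-1}(U_{c}^{n}f)(x)\,e_{n}(t).
\]
This polynomial has spectrum in $\Lambda_{x}$. Moreover
$\int_{X}|F_{x}(t)|^{2}\,d\mu(x)=(K_{N}*\sigma_{f})(t)$, where $K_{N}$ is the
Fej\'er kernel. Therefore
\[
\gamma_{0}\,\mu(A)=\gamma_{0}\int_{X}\norm{F_{x}}_{L^{2}(\bbT)}^{2}d\mu\leq\int_{\bbS}K_{N}*\sigma_{f}.
\]
By \eqref{eq:usc} the right side tends to $0$, and so $\gamma_{0}=0$.
\end{proof}

An ergodic system is either a finite cycle or aperiodic. In the second case we
use the following standard consequence of Rokhlin's lemma. Here $U(d)$ is the
unitary group.

\begin{lem}\label{lem:rokhlin}
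Let $(X,\mu,T)$ be aperiodic, let $M:X\to U(d)$ be measurable, and let
$\delta>0$. There is a measurable $W:X\to U(d)$ such that $W(x)M(x)=W(Tx)$
outside a set of measure less than $\delta$.
\end{lem}

\begin{proof}
Take a Rokhlin tower whose top level and complement have total measure less than
$\delta$. For $b$ in its base, set $W(T^{n}b)=M(b)M(Tb)\cdots M(T^{n-1}b)$ along
the tower, with $W(b)=I$. Set $W=I$ off the tower.
\end{proof}

\begin{lem}\label{lem:dense}
If $\mathcal{G}(X)\neq\emptyset$, or if $X$ has discrete spectrum, then
$\mathcal{G}(X)$ is dense in $\mathcal{C}(X)$.
\end{lem}

\begin{proof}
Multiplying $c$ by a constant rotates the spectral measures of $U_{c}$. If
$U_{c}$ has pure point spectrum, then by Baire's theorem a dense set of
rotations moves all of its countably many eigenvalues off $\bbS$. This proves
the lemma for finite cycles. With $c=1$ it also shows that $\mathcal{G}(X)$ is
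nonempty when $X$ has discrete spectrum.

Now let $X$ be aperiodic. For $u\in\mathcal{C}(X)$ we have
\begin{equation}
U_{c\,(u\circ T)/u}=u^{-1}U_{c}\,u.\label{eq:cob}
\end{equation}
So $\mathcal{G}(X)$ is invariant under multiplication by the functions
$(u\circ T)/u$. These are dense in $\mathcal{C}(X)$, by Lemma \ref{lem:rokhlin}
with $d=1$.
\end{proof}

\subsection{Compact extensions}

The next lemma is the main step. We do not attempt to move all the spectral mass
off $\bbS$ at once. We move a fixed fraction of it, for every vector, and a
category argument does the rest.

\begin{lem}\label{lem:lift}
Let $(Y,\nu,T)$ be ergodic and aperiodic, and suppose that $\mathcal{G}(Y)$ is
dense. Let $M:Y\to U(d)$ be measurable. For $c\in\mathcal{C}(Y)$ define a
unitary operator on $L^{2}(Y;\bbC^{d})$ by
\[
(V_{c}f)(y)=c(y)M(y)f(Ty).
\]
Then $V_{c}$ avoids $\bbS$ for all $c$ in a residual subset of $\mathcal{C}(Y)$.
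\end{lem}

\begin{proof}
For a unit vector $f$ consider the set
\[
\mathcal{O}_{f}=\Big\{c\in\mathcal{C}(Y)\ \Big|\ \norm{\Pi(V_{c})f}>\frac{1}{2d^{2}}\Big\},
\]
which is open by \eqref{eq:usc}. It is enough to show that each
$\mathcal{O}_{f}$ is dense. Indeed, let $f$ run through a countable dense subset
of the unit sphere, and take $c$ in the intersection of the sets
$\mathcal{O}_{f}$. Then the projection $\Pi(V_{c})$ is bounded below, so it is
the identity.

Fix $f$, $c_{0}\in\mathcal{G}(Y)$ and $\delta>0$. We shall find
$c\in\mathcal{O}_{f}$ which agrees with $c_{0}$ outside a set of measure less
than $2\delta$.

Conjugating all the operators $V_{c}$ by a function $W:Y\to U(d)$ replaces
$M(y)$ by $W(y)M(y)W(Ty)^{-1}$, and $f$ by the unit vector $Wf$. So by Lemma
\ref{lem:rokhlin} we may assume that
\begin{equation}
\nu\{M\neq I\}<\delta.\label{eq:Mtriv}
\end{equation}
Apply that lemma again, now to the new $M$, to get functions $W_{N}$ with
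\begin{equation}
W_{N}(y)M(y)=W_{N}(Ty)\quad\text{for }y\notin Y_{N},\qquad\nu(Y_{N})\to0.\label{eq:WN}
\end{equation}
Write $V=V_{c_{0}}$ and $\Pi=\Pi(V)$, and let $U_{c_{0}}$ act on
$L^{2}(Y;\bbC^{d})$ coordinatewise. Fix $h\in L^{2}(Y;\bbC^{d})$ and $k\geq0$.
By \eqref{eq:WN}, the functions $W_{N}V^{k}W_{N}^{-1}h$ and $U_{c_{0}}^{k}h$
agree outside a set of measure at most $k\nu(Y_{N})$. They also have the same
modulus everywhere. Hence
\[
\ip{V^{k}W_{N}^{-1}h,\,W_{N}^{-1}h}\longrightarrow\ip{U_{c_{0}}^{k}h,\,h}.
\]
Since $U_{c_{0}}$ avoids $\bbS$, \eqref{eq:usc} gives
\begin{equation}
\norm{(I-\Pi)W_{N}^{-1}h}\longrightarrow0.\label{eq:almost}
\end{equation}
Let $E_{ij}$ be the matrix units. Fix $N$ so large that $\nu(Y_{N})<\delta$, and
that the norm in \eqref{eq:almost} is less than $1/(2d^{2})$ for each of the
$d^{2}$ vectors $h=E_{ij}f$. Write $W_{N}=W=(w_{ij})$. Then
\[
1=\ip{Wf,Wf}=\sum_{i,j}\ip{\overline{w_{ij}}\,Wf,\,E_{ij}f},
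\]
so one of the terms has modulus at least $d^{-2}$. Fix the corresponding $i,j$.

Each point of the closed unit disc is the midpoint of two points of the unit
circle, and these can be chosen in a Borel way. Thus $\overline{w_{ij}}$ is the
average of two elements of $\mathcal{C}(Y)$, each a function of $W$. One of
them, which we call $u$, satisfies
\[
\big|\ip{uf,\,g}\big|\geq d^{-2},\qquad\text{where }g=W^{-1}E_{ij}f.
\]
As $\norm{g}\leq1$ and $\norm{g-\Pi g}<1/(2d^{2})$, we obtain
\[
\norm{\Pi(uf)}\geq\big|\ip{uf,\Pi g}\big|>\frac{1}{2d^{2}}.
\]
Put $c=c_{0}\,(u\circ T)/u$. As in \eqref{eq:cob} we have $V_{c}=u^{-1}Vu$, so
$\norm{\Pi(V_{c})f}=\norm{\Pi(uf)}$ and $c\in\mathcal{O}_{f}$. Finally, by
\eqref{eq:Mtriv} and \eqref{eq:WN}, we have $W(Ty)=W(y)$ outside a set of
measure less than $2\delta$. At such points $u(Ty)=u(y)$, that is,
$c(y)=c_{0}(y)$.
\end{proof}

\subsection{Proving Theorem \ref{thm:distal}}

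Recall the following description of an ergodic compact extension $X\to Y$ (see
\cite[Chapter 9]{Gla}). The space $L^{2}(X)$ is the closed span of countably
many $T$-invariant $L^{\infty}(Y)$-modules of finite rank. After a choice of a
basis which is orthonormal relative to $Y$, each module is identified with some
$L^{2}(Y;\bbC^{d})$. On it, composition with $T$ acts as
$f(y)\mapsto M(y)f(Ty)$ for a measurable $M:Y\to U(d)$.

\begin{proof}[Proof of Theorem \ref{thm:distal}]
By Lemma \ref{lem:reduction} it suffices to show that $\mathcal{G}(X)$ is dense
for every system $X$ in the distal tower. We use transfinite induction. The
one-point system is covered by Lemma \ref{lem:dense}.

Let $X$ be a compact extension of $Y$, with $\mathcal{G}(Y)$ dense. If $Y$ is a
finite cycle, the modules above are finite dimensional, so $X$ has discrete
spectrum. Otherwise we apply Lemma \ref{lem:lift} to each module and intersect
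the residual sets. This gives $c\in\mathcal{C}(Y)$ for which $U_{c}$ avoids
$\bbS$ on every module, and hence on $L^{2}(X)$. In both cases
$\mathcal{G}(X)$ is dense by Lemma \ref{lem:dense}.

Let $X$ be the inverse limit of an increasing sequence of factors $X_{m}$, with
each $\mathcal{G}(X_{m})$ dense in $\mathcal{C}(X_{m})$. Fix $f\in L^{2}(X_{k})$.
For $c\in\bigcup_{m\geq k}\mathcal{G}(X_{m})$ we have $\sigma_{f}(\bbS)=0$, and
this union is dense in $\mathcal{C}(X)$. By upper semicontinuity,
$\sigma_{f}(\bbS)=0$ for a residual set of $c$. Now let $f$ run through a
countable subset of $\bigcup_{k}L^{2}(X_{k})$ which is dense in $L^{2}(X)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:distal}]
(1) The set in question is $\{n\mid T^{n}x_{0}\in A\}$, where $T$ is a unipotent
affine map of a torus and $A$ is open. The orbit closure $X$ of $x_{0}$ is
minimal, so an ergodic measure on $X$ gives positive mass to $A$. This measure
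is distal. By Theorem \ref{thm:distal}, for each $\eps>0$ there is a finite set
$P$ with $\gamma(P,\bbS)<\eps$ such that $\bigcap_{n\in P}T^{-n}A$ meets $X$.
This intersection is open, so the orbit of $x_{0}$ enters it. Hence our set
contains a translate of $P$.

(2) Apply Theorem \ref{thm:distal} to the shift on $X_{\Lambda}$ and to
$A=\{\Lambda'\mid0\in\Lambda'\}$, and use \eqref{eq:orbit}. The Thue--Morse and
Rudin--Shapiro systems are, measure theoretically, two-point extensions of the
dyadic odometer \cite{Que}, and so they are distal.
\end{proof}

\section{Dilations}

In this section we prove Theorem \ref{thm:density}. We follow Furstenberg's
approach to Szemer\'edi's theorem \cite{Fur}, splitting a system into a
structured factor and a part which behaves independently along most
progressions. Theorem \ref{thm:distal} deals with the structured factor for each
single step $\ell$. To treat most steps with one finite list of patterns, we
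apply it to a system in which $\ell$ itself is random.

\subsection{Results from ergodic theory}

Let $(X,\mu,T)$ be ergodic. Let $(Z,\nu,T)$ be the factor generated by all the
Host--Kra factors of $X$. It is an inverse limit of nilsystems \cite{HK}. We
need two facts about it. The first follows from \cite[Section 4]{BHK}, on
setting the unused functions equal to $1$.

\begin{thm*}[Bergelson, Host and Kra]
Let $P\subset\bbZ$ be finite, and let $f_{n}\in L^{\infty}(X)$ for $n\in P$.
Then
\begin{equation}
\int\prod_{n\in P}f_{n}\circ T^{\ell n}\,d\mu-\int\prod_{n\in P}\mathbb{E}(f_{n}\mid Z)\circ T^{\ell n}\,d\nu\longrightarrow0\label{eq:BHK}
\end{equation}
as $\ell\to\infty$ along a set of asymptotic density $1$.
\end{thm*}

By \cite{HK}, the limits in the formula
\begin{equation}
\int\prod_{|n|\leq N}g_{n}(z_{n})\,d\underline{\nu}=\lim_{L\to\infty}\frac{1}{L}\sum_{\ell=1}^{L}\int\prod_{|n|\leq N}g_{n}\circ T^{\ell n}\,d\nu,\qquad g_{n}\in L^{\infty}(Z),\label{eq:AP}
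\end{equation}
exist. They define a shift invariant probability measure $\underline{\nu}$ on
the space $Z^{\bbZ}$ of sequences $\underline{z}=(z_{n})$. This is the
\emph{system of arithmetic progressions} of $Z$, and the second fact describes
it.

\begin{thm*}[Frantzikinakis and Host, {\cite[Section 4]{FraHo}}]
If $Z$ is an ergodic inverse limit of nilsystems, then almost every ergodic
component of $\underline{\nu}$ under the shift is an inverse limit of
nilsystems.
\end{thm*}

We only use that these components are distal.

\subsection{Proving Theorem \ref{thm:density}}

\begin{proof}
Since $D^{+}(\Lambda)>0$, there is an ergodic shift invariant measure $\mu$ on
$X=X_{\Lambda}$ for which $A=\{\Lambda'\mid0\in\Lambda'\}$ has positive measure.
If $F\subset\bbZ$ is finite and $\mu\big(\bigcap_{n\in F}T^{-n}A\big)>0$, then
$\Lambda$ contains a translate of $F$. Put
\[
p=\mathbb{E}(\mathbf{1}_{A}\mid Z),\qquad a=\nu\{p>0\}>0.
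\]

Apply Theorem \ref{thm:distal} to those ergodic components of $\underline{\nu}$
in which the set $\{\underline{z}\mid p(z_{0})>0\}$ has positive measure. We find
that
\begin{equation}
\gamma\big(\{n\mid p(z_{n})>0\},\bbS\big)=0\quad\text{for }\underline{\nu}\text{-almost every }\underline{z}\text{ with }p(z_{0})>0.\label{eq:ae}
\end{equation}
We may assume $\eps<1$. Let $P_{1},P_{2},\ldots$ be all the finite sets with
$\gamma(P_{i},\bbS)<\eps$, and define
\[
\mathcal{E}_{m}=\Big\{\underline{z}\ \Big|\ p(z_{0})>0,\ \text{and }\min_{n\in P_{i}}p(z_{n})\geq\frac{1}{m}\text{ for some }i\leq m\Big\}.
\]
These sets increase, and $\underline{\nu}(\mathcal{E}_{m})\to a$ by
\eqref{eq:ae}. Given $\delta>0$, fix $m$ with
$\underline{\nu}(\mathcal{E}_{m})>(1-\delta)a$, and set
\[
q(\ell)=\nu\{z\mid(T^{\ell n}z)_{n\in\bbZ}\in\mathcal{E}_{m}\}.
\]
The indicator of $\mathcal{E}_{m}$ is a finite linear combination of products as
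in \eqref{eq:AP}. So the averages of $q(\ell)$ converge to
$\underline{\nu}(\mathcal{E}_{m})$. Since $q(\ell)\leq a$ for every $\ell$, the
set of $\ell$ with $q(\ell)<a/2$ has upper density at most $2\delta$.

For each of the remaining $\ell$ there is $i\leq m$ such that
\[
\int\prod_{n\in P_{i}}p\circ T^{\ell n}\,d\nu\geq\frac{a}{2m}\,m^{-\#P_{i}}.
\]
The right side is bounded below independently of $\ell$. We now use
\eqref{eq:BHK} for $P_{1},\ldots,P_{m}$. After discarding a further set of
$\ell$ of density zero, it gives
\[
\mu\Big(\bigcap_{n\in P_{i}}T^{-\ell n}A\Big)>0.
\]
Hence $\Lambda$ contains a translate of $\ell P_{i}$, and by \eqref{eq:dil}
\[
\gamma(\Lambda,\bbS_{\ell})\leq\gamma(P_{i},\bbS)<\eps.
\]
So the exceptional set of $\ell$ has upper density at most $2\delta$, and
$\delta$ was arbitrary.
\end{proof}

\section{Random sets}

\subsection{A uniform choice of the step}

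The speed of convergence in Theorem \ref{thm:density} may depend on $\Lambda$.
We remove this dependence by a minimax argument. For $0<\delta\leq1$ let
\[
K_{\delta}=\{\Lambda\subset\bbZ\mid\#(\Lambda\cap[1,n])\geq\delta n\text{ for all }n\geq1\}.
\]
This is a compact subset of $\{0,1\}^{\bbZ}$, and its members have
$D^{+}\geq\delta$.

Conversely, if $D^{+}(\Lambda)>\delta$, then $X_{\Lambda}$ meets $K_{\delta}$.
For otherwise, by compactness, there would be $N$ such that every integer starts
an interval of length at most $N$ in which $\Lambda$ has density below $\delta$.
Cutting a long interval into such pieces would give $D^{+}(\Lambda)\leq\delta$.

\begin{lem}\label{lem:minimax}
Let $\bbS$ be compact and nowhere dense, and let $0<\delta\leq1$. There is a
random positive integer $\ell$, taking finitely many values, such that
\[
\mathbb{P}\big(\gamma(\Lambda,\bbS_{\ell})<\delta\big)>\frac{1}{2}\qquad\text{for every }\Lambda\text{ with }D^{+}(\Lambda)>\delta.
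\]
\end{lem}

\begin{proof}
By \eqref{eq:orbit} it is enough to prove the inequality for
$\Lambda\in K_{\delta}$. For $\ell,N\in\bbN$ let $h_{\ell,N}$ be the indicator of
the set
\[
\{\Lambda\in K_{\delta}\mid\gamma(\Lambda\cap[-N,N],\bbS_{\ell})<\delta\}.
\]
These functions are continuous. As $N\to\infty$ they increase to the indicator
$h_{\ell}$ of the set where $\gamma(\Lambda,\bbS_{\ell})<\delta$. It suffices to
find a convex combination of the $h_{\ell,N}$ which exceeds $1/2$ everywhere.

If there is none, the Hahn--Banach theorem gives a probability measure $\lambda$
on $K_{\delta}$ with $\int h_{\ell,N}\,d\lambda\leq1/2$ for all $\ell,N$. Then
$\int h_{\ell}\,d\lambda\leq1/2$ for all $\ell$. But by Theorem
\ref{thm:density} the averages $L^{-1}\sum_{\ell\leq L}h_{\ell}$ tend to $1$
pointwise. This contradicts the dominated convergence theorem.
\end{proof}

\subsection{Construction of the random set $\bbS$}

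\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j\geq1$ take a compact nowhere dense set $\bbS^{j}$ with
$|\bbS^{j}|>1-\eps2^{-j}$. Let $\ell_{j}$ be the random integer given by Lemma
\ref{lem:minimax} for $\bbS^{j}$ and $\delta=1/j$, and take these integers to be
independent. Define
\[
\bbS=\bigcap_{j\geq1}(\bbS^{j})_{\ell_{j}}.
\]
This set is compact, and $|\bbS|>1-\eps$. Let $D^{+}(\Lambda)>0$. The events
\[
\gamma\big(\Lambda,(\bbS^{j})_{\ell_{j}}\big)<\frac{1}{j}
\]
are independent, and for large $j$ each has probability greater than $1/2$.
Almost surely infinitely many of them occur, and then $\gamma(\Lambda,\bbS)=0$.
This proves (1).

For (2), take $\bbS$ independent of the random set $\Lambda$. The quantity
$\gamma(\Lambda,\bbS)$ is jointly measurable, because it is a countable infimum
of least eigenvalues of finite Gram matrices. By (1) and Fubini's theorem,
almost every realization of $\bbS$ has the required property.
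\end{proof}

\begin{cor}\label{cor:real}
Theorem \ref{thm:main} holds for discrete sets $\Lambda\subset\bbR$ and the
systems $\{e^{2\pi i\lambda t}\}_{\lambda\in\Lambda}$, with $\bbS\subset[0,1]$.
\end{cor}

\begin{proof}
For $j\geq2$ let $\bbS^{j}$ be a random set as in Theorem \ref{thm:main}(1),
with $|\bbS^{j}|>1-\eps2^{-j}/j$. Put
\[
\bbS=\{t\in[0,1]\mid t/j\in\bbS^{j}\text{ for all }j\geq2\},
\]
so that $|\bbS|>1-\eps$. Let $D^{+}(\Lambda)>0$. We may assume that $\Lambda$ is
separated, since otherwise it is not a Riesz sequence over any bounded set.

For large $j$ the integers $n_{\lambda}=\lfloor j\lambda\rfloor$ are distinct,
and they form a set of positive upper density. So almost surely there are
finitely supported coefficients with $\sum|a_{\lambda}|^{2}=1$ and
$\int_{\bbS^{j}}|\sum a_{\lambda}e_{n_{\lambda}}|^{2}<j^{-3}$. For these,
\[
\Big\Vert\sum a_{\lambda}e^{2\pi in_{\lambda}t/j}\Big\Vert_{L^{2}(\bbS)}<\frac{1}{j}.
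\]
The points $n_{\lambda}/j$ are separated uniformly in $j$, so their exponentials
have a Bessel bound on $[0,1]$ independent of $j$. Expand
$e^{2\pi i(\lambda-n_{\lambda}/j)t}$ in a power series. We see that replacing
$n_{\lambda}/j$ by $\lambda$ changes the above norm by $O(1/j)$. Letting
$j\to\infty$ gives (1), and (2) follows from Fubini's theorem as before.
\end{proof}

\section{Countable families and zero entropy}

The set in Theorem \ref{thm:positive} will be a Bohr set from which a sparse set
has been removed. We first show that a Bohr set satisfies the required
inequality up to an error which lives on a set of small measure. We then remove
this error, for all $k$ at once, by deleting a set of zero entropy.

\subsection{Bohr sets}

Fix an irrational $\alpha$ and $0<a<1/2$, and let
\[
\Lambda_{0}=\{n\in\bbZ\mid n\alpha\in[-a,a]\bmod1\}.
\]
This set has zero entropy, and $D^{-}(\Lambda_{0})=2a$. The idea of restricting
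a polynomial with spectrum in $\Lambda_{0}$ to the orbits of the rotation by
$\alpha$ is the duality of Matei and Meyer \cite{MatMey}. For a measurable set
we have no uniform control of the orbits, so we use a uniqueness theorem in
place of a sampling theorem.

\begin{lem}\label{lem:bohr}
Let $|\bbS|>2a$ and $\delta,\eta>0$. There are a set $B\subset\bbT$ with
$|B|<\eta$ and a constant $C$ such that
\[
\int_{\bbT\setminus B}|f|^{2}\leq C\int_{\bbS}|f|^{2}+\delta\int_{\bbT}|f|^{2},\qquad f\in\operatorname{span}E(\Lambda_{0}).
\]
\end{lem}

\begin{proof}
Choose $\beta>0$ so that $2b:=2a+\beta<|\bbS|$. Let $PW$ be the space of
functions in $L^{2}(\bbR)$ with spectrum in $[-b,b]$. By the ergodic theorem,
for almost every $t$ the set $K_{t}=\{k\in\bbZ\mid t+k\alpha\in\bbS\}$ satisfies
\[
\#(K_{t}\cap[-r,r])=(2|\bbS|+o(1))r.
\]
We claim that for each such $t$ there is $M$ with
\begin{equation}
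|G(0)|^{2}\leq M\sum_{k\in K_{t},\,|k|\leq M}|G(k)|^{2}+\delta\beta\norm{G}_{L^{2}(\bbR)}^{2},\qquad G\in PW.\label{eq:local}
\end{equation}
If not, a weak limit of counterexamples normalized by $G(0)=1$ is a function
$G\in PW$ with $G(0)=1$ which vanishes on $K_{t}$. Since
$|G(z)|\leq\mathrm{const}\cdot e^{2\pi b|\operatorname{Im}z|}$, Jensen's formula
gives $(2|\bbS|+o(1))r\leq4br+O(1)$. This contradicts the choice of $b$.

The validity of \eqref{eq:local} depends only on $K_{t}\cap[-M,M]$, and it
persists as $M$ grows. So we may fix $M$ for which \eqref{eq:local} holds for
all $t$ outside a measurable set $B$ with $|B|<\eta$.

Let $f=\sum a_{n}e_{n}\in\operatorname{span}E(\Lambda_{0})$, and let
$\xi_{n}\in[-a,a]$ be congruent to $n\alpha$ modulo $1$. Put
\[
G_{t}(x)=\frac{\sin\pi\beta x}{\pi\beta x}\sum_{n}a_{n}e_{n}(t)e^{2\pi i\xi_{n}x}.
\]
Then $G_{t}\in PW$, $G_{t}(0)=f(t)$, and $|G_{t}(k)|\leq|f(t+k\alpha)|$ for
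$k\in\bbZ$. Also
\[
\int_{\bbT}\norm{G_{t}}_{L^{2}(\bbR)}^{2}dt=\frac{1}{\beta}\int_{\bbT}|f|^{2}.
\]
Integrating \eqref{eq:local} over $\bbT\setminus B$ gives the lemma with
$C=M(2M+1)$.
\end{proof}

\subsection{Removing a set of zero entropy}

We use the theorem of Marcus, Spielman and Srivastava in the following form.

\begin{thm*}[Akemann and Weaver, \cite{AkeWe}]
For every $\kappa>0$ there is $\tau>0$ with the following property. Let
$(u_{i})$ be a countable family in a Hilbert space, with
$\norm{u_{i}}^{2}\leq\tau$ and $\sum u_{i}u_{i}^{*}\leq2I$, and let
$0\leq\rho\leq1$. Then there is a set of indices $R_{0}$ such that
\[
\Big\Vert\sum_{i\in R_{0}}u_{i}u_{i}^{*}-\rho\sum_{i}u_{i}u_{i}^{*}\Big\Vert\leq\kappa.
\]
\end{thm*}

The countable case follows from the finite one by passing to a pointwise limit
of the selected sets. This theorem gives no control of the complexity of
$R_{0}$. To obtain zero entropy we shall force the selection to repeat itself at
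a sparse sequence of scales. Each repetition doubles the cost of the finer
components of the exceptional set, and we arrange for these components to have
rapidly decreasing measures.

\begin{lem}\label{lem:entropy}
For every $0<\rho<1$ there is $\eta>0$ with the following property. If
$B\subset\bbT$ and $|B|<\eta$, then there is a set $R\subset\bbZ$ of zero
entropy such that
\[
D^{+}(R)\leq\frac{3\rho}{2}\qquad\text{and}\qquad\gamma(\bbZ\setminus R,\bbT\setminus B)\geq\frac{\rho}{8}.
\]
\end{lem}

\begin{proof}
Let $\tau<1$ correspond to $\kappa=\rho/2$ in the theorem above, and set
\[
\theta=\frac{\rho}{32},\qquad\eta=\frac{\theta\tau}{6}.
\]
We may assume that $B$ is open. Group its arcs into disjoint finite unions
$B_{0},B_{1},\ldots$ with $|B_{j}|<\eta8^{-j}$. Choose trigonometric polynomials
$\varphi_{j}$, of degree at most $N_{j}$, such that
\[
|\varphi_{j}|\geq1\text{ on }B_{j},\qquad\norm{\varphi_{j}}_{L^{2}(\bbT)}^{2}<\eta8^{-j}.
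\]
Then choose integers $d_{1}<d_{2}<\ldots$ with $2^{-d_{1}}\leq\tau/2$ and
$2^{d_{j+1}}>2N_{j}$ for all $j\geq0$.

\smallskip
\emph{The form of $R$.} Every integer has a unique expansion in base $-2$ with
digits $0,1$. The integers with prescribed digits in all positions $\geq d$ form
an interval of length $2^{d}$, which we call a \emph{$d$-block}. Let $H$ be the
set of integers whose digits vanish at all the positions $d_{j}$. Let $\Gamma$
be the set of integers whose digits vanish at all other positions. Then $\bbZ$
is the disjoint union of the \emph{slices} $H+g$, $g\in\Gamma$, and $H$ is a
union of $d_{1}$-blocks.

A $d_{j+1}$-block meets exactly $2^{j}$ slices. It follows that
\begin{equation}
\text{each integer is within distance }N_{j}\text{ of at most }2^{j+1}\text{ slices.}\label{eq:overlap}
\end{equation}
We shall take $R=R_{0}+\Gamma$, where $R_{0}\subset H$ occupies at most the
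proportion $3\rho/2$ of each $d_{1}$-block. Such a set has
$D^{+}(R)\leq3\rho/2$. Membership in it does not depend on the digits in
positions $d_{1},\ldots,d_{j}$. So its pattern on a $(d_{j}+1)$-block is
determined by a proportion $2^{-j}$ of the entries. Since these blocks tile
$\bbZ$, the entropy of $R$ is at most $2^{-j}\log2$ for every $j$, and hence is
zero.

We claim that $R$ can be chosen so that
\begin{equation}
\sum_{n\in R}|\widehat{h}(n)|^{2}\geq\frac{\rho}{8}\norm{h}^{2},\qquad h\in L^{2}(B).\label{eq:frame}
\end{equation}
The sets $R$ of the above form make up a compact family, and for a fixed $h$ the
left side is continuous in $R$. So it suffices to achieve \eqref{eq:frame} for
$h$ supported in $B_{0}\cup\ldots\cup B_{J}$, with $J$ fixed.

\smallskip
\emph{One subspace for all the slices.} Define
$M_{j}:\ell^{2}(\bbZ)\to\ell^{2}(H)$ by $M_{j}b=(\widehat{\varphi_{j}}*b)|_{H}$,
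and put
\[
W=\sum_{j=0}^{J}2^{j+1}M_{j}M_{j}^{*}.
\]
Every diagonal entry of $W$ equals
$\sum_{j\leq J}2^{j+1}\norm{\varphi_{j}}^{2}<3\eta$. Let $\Pi$ be the spectral
projection of $W$ for $[\theta,\infty)$, and let $(\delta_{i})_{i\in H}$ be the
standard basis of $\ell^{2}(H)$. Since $\Pi\leq W/\theta$,
\begin{equation}
\norm{\Pi\delta_{i}}^{2}\leq\frac{3\eta}{\theta}=\frac{\tau}{2},\qquad i\in H.\label{eq:lev}
\end{equation}

Given $h$, write $h=\sum_{j\leq J}\varphi_{j}h_{j}$, where $h_{j}=h/\varphi_{j}$
on $B_{j}$ and $h_{j}=0$ elsewhere. Then
$\sum\norm{h_{j}}^{2}\leq\norm{h}^{2}$. For $g\in\Gamma$ define
$x_{g}\in\ell^{2}(H)$ by $x_{g}(i)=\widehat{h}(i+g)$. We have
\[
x_{g}=\sum_{j\leq J}M_{j}b_{j,g},
\]
where $b_{j,g}(m)=\widehat{h_{j}}(m+g)$ if $\operatorname{dist}(m,H)\leq N_{j}$,
and $b_{j,g}(m)=0$ otherwise. By \eqref{eq:overlap},
\[
\sum_{g}\norm{b_{j,g}}^{2}\leq2^{j+1}\norm{h_{j}}^{2}.
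\]
The row operator $M=(2^{(j+1)/2}M_{j})_{j\leq J}$ satisfies $MM^{*}=W$, so
$\norm{(I-\Pi)M}^{2}\leq\theta$. Therefore
\begin{equation}
\sum_{g}\norm{(I-\Pi)x_{g}}^{2}\leq\theta\sum_{g}\sum_{j}2^{-j-1}\norm{b_{j,g}}^{2}\leq\theta\norm{h}^{2}.\label{eq:slices}
\end{equation}

\smallskip
\emph{The selection.} Take orthonormal vectors $v_{Q}$, indexed by the
$d_{1}$-blocks $Q\subset H$. For $i\in Q$ put
\[
u_{i}=\Pi\delta_{i}\oplus2^{-d_{1}/2}v_{Q}.
\]
Then $\sum u_{i}u_{i}^{*}\leq2I$, and $\norm{u_{i}}^{2}\leq\tau$ by
\eqref{eq:lev}. Let $R_{0}$ be given by the theorem of Akemann and Weaver.
Testing its conclusion on $v_{Q}$ shows that
$\#(R_{0}\cap Q)\leq(3\rho/2)2^{d_{1}}$. Testing it on the range of $\Pi$ shows
that
\[
\sum_{i\in R_{0}}|x(i)|^{2}\geq\frac{\rho}{2}\norm{x}^{2}\qquad\text{whenever }x=\Pi x.
\]
We apply this to each $\Pi x_{g}$. Using \eqref{eq:slices} and
$\sum_{g}\norm{x_{g}}^{2}=\norm{h}^{2}$, we get for $R=R_{0}+\Gamma$
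\[
\Big(\sum_{n\in R}|\widehat{h}(n)|^{2}\Big)^{1/2}\geq\Big(\sqrt{\frac{\rho}{2}}\sqrt{1-\theta}-\sqrt{\theta}\Big)\norm{h}\geq\sqrt{\frac{\rho}{8}}\,\norm{h}.
\]
This proves \eqref{eq:frame}.

Finally, let $f$ be a polynomial with spectrum in $\bbZ\setminus R$, and let
$h=\mathbf{1}_{B}f$. By \eqref{eq:frame},
\[
\norm{h}^{2}=\ip{f,h}\leq\norm{f}\Big(\sum_{n\notin R}|\widehat{h}(n)|^{2}\Big)^{1/2}\leq\sqrt{1-\frac{\rho}{8}}\,\norm{f}\norm{h}.
\]
Hence $\int_{\bbT\setminus B}|f|^{2}\geq(\rho/8)\norm{f}^{2}$.
\end{proof}

\subsection{Proving Theorem \ref{thm:positive}}

\begin{proof}
Choose $a$ and $\rho$ so that
\[
D+\frac{3\rho}{2}<2a<\inf_{k}|\bbS^{k}|,
\]
and let $\eta$ be given by Lemma \ref{lem:entropy}. Apply Lemma \ref{lem:bohr}
to each $\bbS^{k}$ with $\delta=\rho/16$. This gives sets $B^{k}$ with
$|B^{k}|<\eta2^{-k}$, and constants $C_{k}$. Let $R$ be given by Lemma
\ref{lem:entropy} for $B=\bigcup_{k}B^{k}$, and put
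\[
\Lambda=\Lambda_{0}\setminus R.
\]
Then $D^{-}(\Lambda)\geq2a-3\rho/2>D$. Since $\Lambda_{0}$ and $R$ have zero
entropy, so does $\Lambda$. For $f\in\operatorname{span}E(\Lambda)$ and every
$k$,
\[
\frac{\rho}{8}\norm{f}^{2}\leq\int_{\bbT\setminus B}|f|^{2}\leq C_{k}\int_{\bbS^{k}}|f|^{2}+\frac{\rho}{16}\norm{f}^{2}.
\]
Thus $\gamma(\Lambda,\bbS^{k})\geq\rho/(16C_{k})>0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AkeWe} C. Akemann and N. Weaver, \emph{A Lyapunov-type theorem from
Kadison--Singer}, Bull. London Math. Soc. 46 (2014), 517--524.

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, \emph{Multiple recurrence and
nilsequences}, with an appendix by I. Ruzsa, Invent. Math. 160 (2005), 261--303.

\bibitem{BouTz} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large''
submatrices with applications to the geometry of Banach spaces and harmonic
analysis}, Israel J. Math. 57 (1987), 137--224.

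\bibitem{BowLon} M. Bownik and I. Londner, \emph{On syndetic Riesz sequences},
Israel J. Math. 233 (2019), 113--131.

\bibitem{BowSp} M. Bownik and D. Speegle, \emph{The Feichtinger conjecture for
wavelet frames, Gabor frames and frames of translates}, Canad. J. Math. 58
(2006), 1121--1143.

\bibitem{BowVel} M. Bownik and J. T. van Velthoven, \emph{Riesz sequences near
the critical density}, arXiv:2609.21589.

\bibitem{FraHo} N. Frantzikinakis and B. Host, \emph{The logarithmic Sarnak
conjecture for ergodic weights}, Ann. of Math. 187 (2018), 869--931.

\bibitem{Fur} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a
theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977),
204--256.

\bibitem{Gla} E. Glasner, \emph{Ergodic theory via joinings}, Math. Surveys
Monogr. 101, Amer. Math. Soc., 2003.

\bibitem{HelPar} H. Helson and W. Parry, \emph{Cocycles and spectra}, Ark. Mat.
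16 (1978), 195--206.

\bibitem{HK} B. Host and B. Kra, \emph{Nonconventional ergodic averages and
nilmanifolds}, Ann. of Math. 161 (2005), 397--488.

\bibitem{JonPar} R. Jones and W. Parry, \emph{Compact abelian group extensions
of dynamical systems II}, Compositio Math. 25 (1972), 135--147.

\bibitem{Lan} H. J. Landau, \emph{Necessary density conditions for sampling and
interpolation of certain entire functions}, Acta Math. 117 (1967), 37--52.

\bibitem{Law1} W. Lawton, \emph{Minimal sequences and the Kadison--Singer
problem}, Bull. Malays. Math. Sci. Soc. 33 (2010), 169--176.

\bibitem{Law2} W. Lawton, \emph{The Feichtinger conjecture for exponentials},
J. Nonlinear Anal. Optim. 2 (2011).

\bibitem{Lee} D. G. Lee, \emph{On construction of bounded sets not admitting a
general type of Riesz spectrum}, arXiv:2108.07760.

\bibitem{Lon} I. Londner, \emph{Optimal arithmetic structure in exponential
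Riesz sequences}, arXiv:1903.05570.

\bibitem{LonOle} I. Londner and A. Olevskii, \emph{Riesz sequences and
arithmetic progressions}, Studia Math. 225 (2014), 183--191.

\bibitem{MSS} A. W. Marcus, D. A. Spielman and N. Srivastava, \emph{Interlacing
families II: Mixed characteristic polynomials and the Kadison--Singer problem},
Ann. of Math. 182 (2015), 327--350.

\bibitem{MatMey} B. Matei and Y. Meyer, \emph{Simple quasicrystals are sets of
stable sampling}, Complex Var. Elliptic Equ. 55 (2010), 947--964.

\bibitem{Mih} I. M. Miheev, \emph{On lacunary series}, Mat. Sb. 98 (1975),
538--563.

\bibitem{OleUla} A. Olevskii and A. Ulanovskii, \emph{Universal sampling and
interpolation of band-limited signals}, Geom. Funct. Anal. 18 (2008),
1029--1052.

\bibitem{Que} M. Queff\'elec, \emph{Substitution dynamical systems: spectral
analysis}, 2nd ed., Lecture Notes in Math. 1294, Springer, 2010.

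\bibitem{Zim} R. J. Zimmer, \emph{Ergodic actions with generalized discrete
spectrum}, Illinois J. Math. 20 (1976), 555--588.

\end{thebibliography}

\end{document}
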